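\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{signclaim}{Sign Claim}
\newtheorem*{nestclaim}{Nesting Claim}

\title{The Complexity of Shadows in Art Galleries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ target points in a polygon, the \emph{shadow} of a guard is the set of targets that it does not see. We prove that in a simple polygon the number of shadows of any fixed size is linear in $n$. Hence every simple polygon contains $O(1/\epsilon)$ points such that any guard seeing all of them sees a $1-\epsilon$ fraction of the area. We also determine the maximum VC-dimension of visibility in polygons with $h$ holes up to an additive constant: it is $2\log_2 h+2\log_2\log_2 h+O(1)$. Finally, among any seven targets in a simple polygon, some set of one, two or three targets is not a shadow. This strengthens the recent computer-assisted theorem of Aiger and Har-Peled that the VC-dimension is six, and answers their request for a short geometric proof.

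Our proofs give each hidden target a sign, according to the side on which it is blocked. Two targets with equal signs at one guard force the opposite sign on a whole arc of targets at other guards. This rule also holds on the universal cover of a polygon with holes.
\end{abstract}

\section{Introduction}

An \emph{art gallery} is a closed polygon $P$, possibly with holes. Two points of $P$ \emph{see} each other if the segment between them lies in $P$. Let $S\subset P$ be a set of $n$ \emph{targets}. The \emph{shadow} of a guard $v\in P$ is the set of targets that $v$ does not see. Guards and targets may lie anywhere in $P$. The set $S$ is \emph{shattered} if each of its subsets is a shadow, and the \emph{VC-dimension} of $P$ is the largest size of a shattered set. Logarithms are binary.

Guarding is a covering problem, so one wants to know how complicated the underlying set system can be. On 1.5-dimensional terrains the main restriction is the order claim of Ben-Moshe \textit{et al.}~\cite{BKM}: for points $a,b,c,d$ from left to right, the sightlines $ac$ and $bd$ force the sightline $ad$. King and Krohn~\cite{KK} showed that guarding is NP-hard even under this restriction, and King~\cite{King} showed that visibility on terrains has VC-dimension four.

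Simple polygons do not obey the order claim, and progress there was slower. Kalai and Matou\v{s}ek~\cite{KM} proved that the VC-dimension is bounded. Valtr~\cite{V} gave an upper bound of 23 and an example of dimension six. For galleries with $h$ holes he gave an upper bound with leading term $2\log h$. Gilbers and Klein~\cite{GK} reduced 23 to 14, and Gibson \textit{et al.}~\cite{GKW} obtained six when all points lie on the boundary. Very recently Aiger and Har-Peled~\cite{AH} obtained six in general, by refuting 74 cases with a computer. They ask:
\begin{quote}
Can all 74 cases---or the upper bound VC-dim$(P)\le 6$ as a whole---be proved by a short, purely geometric argument without computer-checked case refutations?
\end{quote}

In this paper we find two rules that take the place of the order claim. They give the following results.
\begin{enumerate}
\item In a simple polygon there are at most $5n$ shadows of size two and $O(k^6n)$ shadows of size at most $k$ (Theorem~\ref{thm:linear}). Shadows therefore have $\epsilon$-nets of the optimal size $O(1/\epsilon)$, where the VC-dimension alone gives $O(\frac1\epsilon\log\frac1\epsilon)$. Visible sets have no linear bound of this kind: narrow spikes can make every pair of targets the visible set of a guard.
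\item The largest VC-dimension of a polygon with $h$ holes is $2\log h+2\log\log h+O(1)$ (Theorem~\ref{thm:holes}).
\item Seven targets in a simple polygon cannot have all their subsets of sizes one, two and three as shadows (Theorem~\ref{thm:seven}). The proof uses only 28 guards, and it also applies to self-overlapping polygons, which we need for the second result.
\end{enumerate}
The value six for simple polygons is due to \cite{AH} and \cite{V}; what we add to it is the stronger statement and the proof by hand. Guards that miss very few targets were used in a similar spirit by Langetepe and Lehmann~\cite{LL} for $L_1$-visibility.

Section 2 sets up the proofs and Section 3 establishes the two rules. Section 4 derives the three results, and Section 5 lists what remains open.

\section{Proof: Overview}

We order the targets in a cycle, attach a sign to every hidden target, and compare guards two at a time. All later arguments use only these comparisons and elementary counting.

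\paragraph{General position.} We always consider finitely many guards, one for each shadow of interest. Each blocked sightline contains a point outside $P$. Enlarge $P$ slightly, keeping these points outside and keeping the number of holes. The unblocked sightlines now lie in the interior, so small perturbations preserve all shadows. Call the vertices, targets and guards \emph{marked}. We may thus assume that the targets and guards are distinct interior points and that no three marked points are collinear.

\paragraph{Flat disks.} A \emph{flat disk} is obtained by gluing finitely many plane triangles along edges in the pattern of a tree, with total angle less than $2\pi$ at each vertex. It unfolds into the plane, possibly with overlaps. Every simple polygon is a flat disk. A \emph{segment} is a path that unfolds to a straight segment, and two points see each other if a segment joins them. Coordinates, lines and orientations refer to the unfolding. A flat disk is in general position if its targets and guards are distinct interior points and no segment contains three marked points.

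We use the following standard facts, whose proofs for simple polygons and flat disks are the same; see~\cite{HS} for shortest paths in this setting. A set is \emph{convex} if it contains the shortest path between any two of its points.

\begin{description}
\item[(F1)] Two points $p,q$ have a unique shortest path $[p,q]$. It is polygonal and bends only at vertices, and every locally shortest path is shortest. A chord splits the disk into two closed convex sides.

\item[(F2)] Let $V(v)$ be the set of points seen by a guard $v$. Each component of its complement, called a \emph{pocket}, is cut off by one chord, called its \emph{window}. The window prolongs the segment from $v$ to a reflex vertex $r$. The shortest path from $v$ to a point of the pocket runs straight to $r$ and then stays in the pocket. Distinct windows of $v$ are disjoint. The set $V(v)$ is convex by (F1). Each pocket is convex too, since its angles at both ends of the window are less than $\pi$.

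\item[(F3)] In the unfolding, $[p,q]$ lies in the ordinary convex hull of any path from $p$ to $q$. Indeed, a generic line missing that hull cuts the disk along chords. The path lies in one of the pieces, and the piece is convex by (F1).
\end{description}

\paragraph{Signs.} Direct each window away from its guard $v$. The pocket has \emph{sign} $+$ if it lies to the left of the window, and $-$ otherwise. A hidden target receives the sign of its pocket. A sightline between marked points crosses each window at most once, and transversally. This gives one more fact.

\begin{description}
\item[(F4)] A point moving along a sightline turns about $v$ in a constant sense. If it enters a $+$ pocket of $v$ or leaves a $-$ pocket, that sense is counterclockwise. If it enters a $-$ pocket or leaves a $+$ pocket, that sense is clockwise.
\end{description}

\section{Proof: Rules for Signs}

In this section the gallery is a flat disk in general position. We assume that $S$ is \emph{independent}: each target lies outside some convex set containing all the other targets. By (F2), this holds whenever every singleton is a shadow.

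\subsection{Ordering the Targets}

Fix two targets $o\ne o'$. Let $\pi(p)=o$ for $p\ne o$, and let $\pi(o)=o'$. Prolong $[\pi(p),p]$ straight beyond $p$ until it reaches the boundary. The added segment $\tau_p$ is the \emph{tail} of $p$. The prolonged path is still shortest.

The tail $\tau_p$ avoids $[s,t]$ for all targets $s,t\ne p$, including the case $s=t$. Otherwise every convex set containing the other targets would contain $\pi(p)$ and a point of $\tau_p$, and hence $p$.

Tails are also pairwise disjoint. Suppose that $m\in\tau_p\cap\tau_q$. If $p,q\ne o$, then $[o,m]$ contains both $p$ and $q$. One of them then lies on the shortest path from $o$ to the other, contrary to independence. If $p=o$, then $[o,m]$ is part of $\tau_o$ and contains $q$, which we have already excluded.

Order the targets cyclically by the boundary ends of their tails. Put
\[
\Gamma_{xy}=\tau_x\cup[x,y]\cup\tau_y .
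\]

\begin{lemma}\label{lem:cross}
If $x,a,y,b$ are distinct targets in this cyclic order, every path from $a$ to $b$ meets $\Gamma_{xy}$. In particular, $[a,b]$ meets $[x,y]$.
\end{lemma}
\begin{proof}
Extend the path by $\tau_a$ and $\tau_b$. Its ends alternate with those of $\Gamma_{xy}$ on the boundary of the disk, so the two paths meet. The tails $\tau_a,\tau_b$ avoid $\Gamma_{xy}$. For the last statement, note that $[a,b]$ avoids $\tau_x$ and $\tau_y$.
\end{proof}

A set of targets is \emph{sparse} if no two of its members are consecutive. Two members $x,y$ of a sparse set split the remaining targets into two nonempty \emph{arcs}.

\begin{lemma}\label{lem:pocket}
Let $v$ have a sparse shadow. Then distinct hidden targets lie in distinct pockets, and the tail of a hidden target lies in its pocket.
\end{lemma}
\begin{proof}
Let $x,y$ be hidden. The two neighbors $a,b$ of $x$ are visible, so $[a,b]\subset V(v)$. This path meets $[x,y]$ by Lemma~\ref{lem:cross}. Since pockets are convex, $x$ and $y$ lie in different pockets.

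In particular $\pi(x)$ is outside the pocket of $x$. The complement of that pocket is convex. If it contained a point of $\tau_x$, it would contain $x$.
\end{proof}

\subsection{Equal Signs}

\begin{signclaim}
Let $v$ have a sparse shadow in which $x$ and $y$ have the same sign $s$. One of the two arcs between $x$ and $y$ has the following property. If $v$ sees a target $b$ on this arc, and a guard $u$ sees $x$ and $y$ but misses $b$, then $b$ has sign $-s$ at $u$.
\end{signclaim}
\begin{proof}
By reflection we may take $s=+$. Let $a,b$ be targets seen by $v$ on different arcs. The path formed by the segments $av$ and $vb$ meets $\Gamma_{xy}$. It avoids both tails by Lemma~\ref{lem:pocket}, so it meets $[x,y]$. Consequently, on one of the two arcs, \emph{every} visible target $b$ has a sightline $vb$ that meets $[x,y]$. We choose this arc.

Fix such a target $b$ and a point $m\in vb\cap[x,y]$. General position gives $m\ne v$. Put the origin at $v$, and let $w_x,w_y$ be the windows of the pockets containing $x$ and $y$.

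The guard $u$ lies in neither pocket. If it lay in the pocket of $x$, the sightline $uy$ would leave one $+$ pocket and enter another, contrary to (F4). The other pocket is symmetric. Thus $ux$ and $uy$ both enter $+$ pockets, and (F4) gives
\[
\det(z,u)<0\qquad\text{for all }z\in w_x\cup w_y .
\]

Let $x'$ and $y'$ be the first and last points of $[x,y]$ in $V(v)$. Then $x'\in w_x$, $y'\in w_y$ and $m\in[x',y']$. Apply (F3) to the path $x'vy'$. It shows that $m$ is a nonzero combination of $x'$ and $y'$ with nonnegative coefficients. Hence $\det(m,u)<0$, that is, $u$ lies to the right of the directed line from $v$ to $b$.

Since $V(u)$ is convex, $u$ sees $m$. A point moving from $m$ to $b$ therefore enters the pocket of $u$ that contains $b$. It has $u$ on its right, so it turns clockwise about $u$. By (F4) this pocket has sign $-$.
\end{proof}

\subsection{Opposite Signs}

In this subsection the gallery is a simple polygon with no three marked points collinear.

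\begin{nestclaim}
Let $u$ have the sparse shadow $\{l,f\}$ and let $v$ have the sparse shadow $\{l',f'\}$. Suppose that $l,l'$ have sign $+$ and $f,f'$ have sign $-$. Then $l,l',f',f$ are not four distinct targets in this cyclic order.
\end{nestclaim}
\begin{proof}
Assume that they are. Then $u$ sees $l',f'$ and $v$ sees $l,f$. By Lemma~\ref{lem:cross}, every path from $l$ to $f'$ meets $\Gamma_{l'f}$, and $[l,f']$ meets $[l',f]$.

Suppose first that $u$ sees $v$. Apply (F4) to the four sightlines $vl,vf,ul',uf'$. It shows that $l,f'$ are to the left of the directed line $uv$, while $l',f$ are to its right. Apply (F3) to the paths $lvuf'$ and $l'uvf$. No vertex is on the line $uv$, so $[l,f']$ and $[l',f]$ lie in opposite open half-planes. This is a contradiction.

Now suppose that $v$ lies in a pocket $Q$ of $u$, and that $u$ lies in a pocket $Q'$ of $v$. The assumption is unchanged if we reflect the plane and exchange the letters $l$ and $f$, so let $Q$ have sign $+$. The sightline $vl$ cannot leave one $+$ pocket and enter another. Hence $l\in Q$ and $f\notin Q$.

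By sparseness there is a target $z$ between $l'$ and $f'$ that both guards see. The sightline $vz$ leaves $Q$, so $z$ is to the right of the directed line $uv$. Thus the sightline $uz$ leaves $Q'$ turning counterclockwise about $v$, and $Q'$ has sign $-$. As before, $f'\in Q'$ and $l'\notin Q'$.

Let $\Pi$ consist of the segment $lv$, the path $[v,u]$ and the segment $uf'$. It lies in $V(u)\cup Q$, so it avoids $\tau_f$ by Lemma~\ref{lem:pocket}. It also lies in $V(v)\cup Q'$, so it avoids $\tau_{l'}$.

Both $l'$ and $f$ belong to the complement $K$ of $Q\cup Q'$. This set is convex, so $[l',f]\subset K$. By (F2), $\Pi$ lies in $Q\cup Q'$, with one possible exception: if $[u,v]$ has a single bend $r$, then $r\in K$. In that case $K$ is, near $r$, the sector between the two windows. Its angle is less than $\pi$, so $[l',f]$ does not pass through $r$. Hence $\Pi$ avoids $\Gamma_{l'f}$, a contradiction.
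\end{proof}

\paragraph{Local Summary of the Rules:} Among sparse shadows of size two, pairs with signs $++$ do not cross one another, and neither do pairs with signs $--$. Indeed, if two such pairs crossed, the Sign Claim would reverse a sign in one of them. Pairs with signs $+-$, read as arcs from $+$ to $-$, are never strictly nested.

\section{Proof: Counting Shadows}

\subsection{Small Shadows}

\begin{theorem}\label{thm:linear}
A set of $n$ targets in a simple polygon has at most $5n$ shadows of size two. For every $k\ge1$ it has $O(k^6n)$ shadows of size at most $k$.
\end{theorem}
\begin{proof}
Call a target $y$ \emph{extreme} if the initial directions of the paths $[y,s]$, for $s\in S\setminus\{y\}$, lie in an open half-plane.

Suppose that $y$ is not extreme. By Carath\'eodory's theorem, some set $T_y$ of at most three other targets has initial directions lying in no open half-plane. If a guard $v$ misses $y$, all shortest paths from $y$ to $V(v)$ meet one window. The shortest paths from a point to a segment not containing it form a funnel, whose initial directions span less than $\pi$. So $v$ also misses a member of $T_y$. Thus $y$ belongs to at most three shadows of size two.

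Let $X$ be the set of extreme targets, and put $e=|X|$. For $y\in X$, choose a generic chord through $y$ with all its initial directions strictly on one side. By (F1), all other targets lie strictly on that side. A nearby parallel chord separates them from $y$. Hence $X$ is independent, and Section 3 applies to it.

We count the shadows of size two contained in $X$. There are at most $e$ if $e\le3$, so let $e\ge4$. At most $e$ of them consist of consecutive targets. The sparse ones with signs $++$ are noncrossing diagonals of an $e$-gon, so there are at most $e-3$ of them. The same holds for $--$.

Write a sparse pair with opposite signs as integers $(l,f)$ with $l<f<l+e$, where $l$ has sign $+$ and labels are read modulo $e$. If two different pairs have the same value of $l+f$ modulo $2e$, their arcs have the same midpoint and are strictly nested. So there are at most $2e$ such pairs. In total we have at most $3(n-e)+5e\le5n$ shadows of size two.

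The second statement follows by a known sampling argument~\cite{BPR,AKP}, which we include. Let $k\ge2$, and join two targets if some shadow of size at most $k$ contains both. Sample each target with probability $1/k$. A given edge becomes a shadow of the sample with probability at least
\[
k^{-2}(1-1/k)^{k-2}\ge \frac1{2.8\,k^2}.
\]
The sample has at most $5n/k$ shadows of size two in expectation, so the graph has at most $14kn$ edges. The same bound applies to every subset of $S$. We can therefore order $S$ so that each target has at most $28k$ later neighbors.

A nonempty shadow of size at most $k$ is determined by its first target and its intersection with the later neighbors of that target. The VC-dimension is at most six, by \cite{AH} or by Theorem~\ref{thm:seven} below. Sauer's lemma leaves $O(k^6)$ possible intersections.
\end{proof}

\begin{corollary}
Every simple polygon contains $O(1/\epsilon)$ points such that any guard seeing all of them sees at least a $1-\epsilon$ fraction of its area. The constant is absolute.
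\end{corollary}
\begin{proof}
We use the following theorem~\cite{CGKS,MDG}. Suppose that a finite set system has bounded VC-dimension, and that on every $n$ of its points it induces at most $Cnk^c$ sets of size at most $k$, for all $n$ and $k$. Then it has $\epsilon$-nets of size $O(1/\epsilon)$.

Bounded VC-dimension gives a finite set $S$ that approximates the area fraction of every $P\setminus V(v)$ to within $\epsilon/2$. By Theorem~\ref{thm:linear}, the shadows on $S$ have an $(\epsilon/2)$-net of size $O(1/\epsilon)$. A guard missing more than an $\epsilon$ fraction of the area misses a point of this net.
\end{proof}

\subsection{Seven Targets}

Suppose that seven targets in a flat disk in general position have all their subsets of sizes one, two and three as shadows. They are independent, so we label them by $\mathbb Z_7$ in cyclic order. Choose one guard for each of the 28 nonempty sparse sets. We can then speak of the sign of a target \emph{in} a sparse set.

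Say that $x,y$ \emph{force} another target $b$ to the sign $\sigma$ if $b$ has sign $\sigma$ in every sparse set containing $b$ but neither $x$ nor $y$. The set $\{b\}$ is always among these, so no target is forced to two different signs. The Sign Claim now reads as follows.
\begin{quote}
If $x,y$ have the same sign $s$ in a sparse set $H$, they force to $-s$ all targets outside $H$ on one of their two arcs.
\end{quote}
We use no further geometry in this subsection.

\begin{lemma}\label{lem:pair}
If $x,y$ have the same sign $s$ in the sparse pair $\{x,y\}$, they force their shorter arc to $-s$.
\end{lemma}
\begin{proof}
Otherwise they force three consecutive targets, say $1,2,3$, to $-s$. Both signs in $\{1,3\}$ are then $-s$. This pair cannot force $2$ to $s$, so it forces $4,5,6,0$ to $s$. Both signs in $\{4,6\}$ are then $s$. That pair must force $5$ or $0$ to $-s$, which is impossible.
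\end{proof}

A \emph{block of sign $\sigma$} is an arc of one or two targets whose two neighbors force it to $\sigma$, and both have sign $-\sigma$ in some sparse set. The shorter arc in Lemma~\ref{lem:pair} is a block.

\begin{lemma}\label{lem:triple}
For every $z$, one of $\{z-1\}$, $\{z+1\}$ and $\{z+3,z+4\}$ is a block. We say that such a block \emph{serves} $z$.
\end{lemma}
\begin{proof}
Take $z=2$ and consider the signs in $H=\{0,2,4\}$.

Suppose that $0$ and $2$ have the same sign $s$. If $\{1\}$ is not a block, they force $3,5,6$ to $-s$. Lemma~\ref{lem:pair}, applied to $\{3,6\}$, then forces $5$ to $s$, a contradiction. The case in which $2$ and $4$ have the same sign is symmetric.

In the remaining case $0$ and $4$ have sign $s$, while $2$ has sign $-s$. If $\{5,6\}$ is not a block, then $0,4$ force $1,3$ to $-s$. By Lemma~\ref{lem:pair}, the targets $1,3$ force $2$ to $s$. This contradicts the sign of $2$ in $H$.
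\end{proof}

Let $A$ be the union of the $+$ blocks and $B$ the union of the $-$ blocks. These sets are disjoint. The following statements also hold with the signs exchanged.

\begin{description}
\item[(B1)] \emph{Singleton blocks of the same sign are not adjacent.} A target that forms a singleton block has the sign of that block in every sparse set containing it. By definition, each of its neighbors has the opposite sign in some sparse set.

\item[(B2)] \emph{If $p,p+3\in A$, then $\{p+1,p+2\}$ is a $-$ block.} The neighbors of a block are within distance two of each of its members. So both signs in $\{p,p+3\}$ are $+$, and Lemma~\ref{lem:pair} applies.

\item[(B3)] \emph{If $p$ and $p+2$ lie in $+$ blocks that do not contain $p+1$, then $\{p+1\}$ is a $-$ block.} Neither target is a neighbor of the other's block, so Lemma~\ref{lem:pair} applies again.
\end{description}

\begin{lemma}\label{lem:shape}
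Each of $A$ and $B$ has at most two members or consists of three consecutive targets.
\end{lemma}
\begin{proof}
Up to symmetry, the triples that are not consecutive are $\{0,1,3\}$, $\{0,1,4\}$ and $\{0,2,4\}$. By (B2), neither set contains a triple of the first kind.

If $0,1,4\in A$, then (B2) gives $2,3,5\in B$, a triple of the first kind. So neither set contains a triple of the second kind.

If $0,2,4\in A$, then $5,6\in B$ by (B2). Also $3\notin A$, since $\{0,3,4\}$ is of the second kind. By (B3) we get $3\in B$, and $\{3,5,6\}$ is of the first kind.

Finally, any four targets contain a triple that is not consecutive.
\end{proof}

\begin{theorem}\label{thm:seven}
Among seven targets in a simple polygon, or in a flat disk in general position, some set of one, two or three targets is not a shadow. In particular the targets are not shattered.
\end{theorem}
\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:triple} all seven indices are served, so we may assume that the $+$ blocks serve at least four. A singleton block $\{b\}$ serves $b-1$ and $b+1$. A block $\{b,b+1\}$ serves only $b+4$.

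If $|A|\le1$, the $+$ blocks serve at most two indices. If $A=\{b,b+1\}$, they serve at most three by (B1). If $A=\{b,b+2\}$, they serve only $b-1,b+1,b+3$. Up to rotation, Lemma~\ref{lem:shape} leaves two cases.

\emph{Case $A=\{0,3\}$.} By (B2) and Lemma~\ref{lem:shape}, $B=\{1,2\}$. The index $0$ can be served only by $\{1\}$, and the index $3$ only by $\{2\}$. This contradicts (B1).

\emph{Case $A=\{1,2,3\}$.} By (B1) and (B3), at most one $+$ block is a singleton. The two possible larger blocks serve only $5$ and $6$, so exactly one is a singleton. By reflection it is $\{1\}$ or $\{2\}$. In either case the index $4$ can be served only by a $-$ block $\{5\}$.

If the $+$ singleton is $\{2\}$, the index $0$ requires a $-$ block $\{6\}$. This contradicts (B1).

If it is $\{1\}$, the index $3$ requires a $-$ block $\{4\}$ or $\{6,0\}$. The first is excluded by (B1), so $B=\{5,6,0\}$. The index $1$ now requires a $-$ block $\{0\}$. Applying (B3) to $\{5\}$ and $\{0\}$ gives $6\in A$, a contradiction.
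\end{proof}

\subsection{From Local to Global: Holes}

We now cut a polygon with holes into cells, and apply Theorem~\ref{thm:seven} inside the few cells on which the shadow is not constant.

\begin{lemma}\label{lem:upper}
In a polygon with $h\ge1$ holes, $n$ targets have at most $2h^2n^2+O(hn^8)$ shadows.
\end{lemma}
\begin{proof}
Assume general position, and consider the windows of a \emph{target} $p$. Call a window \emph{trivial} if it alone cuts off a hidden part of $P$ with no holes. Call the other windows \emph{essential}. Let $V^+(p)$ be $V(p)$ together with the parts cut off by its trivial windows. This is a simple polygon.

Suppose that the components of $P\setminus V^+(p)$ have $h_j$ holes and $w_j$ windows respectively. Computing the Euler characteristic of $P$ gives
\[
h=\sum_j(h_j+w_j-1).
\]
Each summand is at least $\max(1,w_j-1)\ge w_j/2$. So $p$ has at most $2h$ essential windows.

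Remove all $M\le2hn$ essential windows from $P$, and call the remaining components \emph{cells}. Windows of the same target are disjoint. Inserting the windows one at a time shows that the number of cells is at most
\[
1+M+\tbinom n2(2h)^2\le1+2h^2n^2 .
\]
A cell is \emph{bad} if a trivial window meets it. On every other cell the shadow is constant.

There are only $O(hn^2)$ bad cells. At most $2M+h+1$ cells contain a boundary point of $P$. Any other bad cell contains a piece of a trivial window that ends on an essential window. If an essential window meets a trivial window of $p$, one of its two ends lies in the closed part cut off by the latter. These parts are disjoint for fixed $p$. Hence there are at most $2Mn$ such meetings, and each accounts for at most two cells.

Fix a bad cell $C$. For each target $p$, the cell is either contained in $V^+(p)$ or disjoint from it. In the first case call $p$ \emph{active}; in the second, $p$ is hidden throughout $C$. It remains to show that the guards in $C$ do not shatter seven active targets. Sauer's lemma then bounds their shadows by $O(n^6)$, which completes the count.

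Fix a point of $C$ and a lift of it to the universal cover of $P$. For each active $p$, lift the simple polygon $V^+(p)$ so that it contains this lifted point. The lifts agree on $C$, because $C$ is connected. They define a lift $\tilde p$ of each active target and a lift $\tilde v$ of each guard in $C$. A sightline $pv$ lies in $V^+(p)$, so it lifts to a segment $\tilde p\tilde v$. Conversely, such a segment projects to a sightline $pv$.

Triangulate $P$ without new vertices. The lifted triangles are glued in the pattern of a tree. Choose a finite subtree containing all the lifted targets, guards and sightlines. It is a flat disk in general position with the same visibilities, so Theorem~\ref{thm:seven} applies.
\end{proof}

\subsection{Screen Gadget}

For the lower bound we let $m$ targets read one row of holes at $m$ different offsets. This is the principle of the single-track codes of Hiltgen \textit{et al.}~\cite{HPB}, although we do not need a Gray code.

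Let $N_m$ be the number of classes of binary words of length $m$ under cyclic shifts. By Burnside's lemma, $N_m=(1+o(1))2^m/m$.

\begin{lemma}\label{lem:lower}
For $m\ge2$, some polygon with fewer than $4N_m$ holes has a shattered set of $2m$ targets.
\end{lemma}
\begin{proof}
The quotient of the $m$-cube by cyclic shifts is connected. Lift a spanning tree of the quotient, edge by edge, starting at the all-ones word. We obtain a subtree of the cube containing one word from each class. Traversing it gives a walk $c_0,\dots,c_L$ of length $L=2(N_m-1)$ that starts and ends at the all-ones word.

Define a binary sequence of period $mL$ by
\[
g(iL+j)=c_j[i\bmod m]\qquad(0\le j<L).
\]
Each step of the walk changes one bit, and $c_0=c_L$ is all ones. So $g$ changes value exactly $L$ times per period, and it has $L$ maximal runs of zeros in $[0,2mL)$. For $a=iL+j$, the word
\[
\bigl(g(a),\,g(a+L),\,\dots,\,g(a+(m-1)L)\bigr)
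\]
is the $i$th cyclic shift of $c_j$. Thus every binary word of length $m$ occurs for some $0\le a<mL$.

Let $R$ be large. For $0\le i<m$, place targets
\[
p_i=(-2R,\,2iL),\qquad q_i=(2iL,\,-2R).
\]
For each maximal run $[s,t]$ of zeros in $[0,2mL)$, create the rectangular hole
\[
[-R-1,\,-R+1]\times[s-\tfrac13,\,t+\tfrac13]
\]
and its mirror image in the line $y=x$. These $2L$ holes form two screens. Enclose everything in a large square.

Place a guard at $(2a,2b)$ for all integers $0\le a,b<mL$. In the strip $|x+R|\le1$, the height of the segment from this guard to $p_i$ tends uniformly to $b+iL$ as $R\to\infty$. The segment stays away from the other screen. So for large $R$ the guard sees $p_i$ exactly when $g(b+iL)=1$. Symmetrically, it sees $q_i$ exactly when $g(a+iL)=1$. Since $a$ and $b$ vary independently, all subsets of the targets are shadows.
\end{proof}

\subsection{Putting it all Together}

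Suppose that a polygon with $h$ holes has a shattered set of size $n$. Lemma~\ref{lem:upper} gives $2^n\le2h^2n^2+O(hn^8)$. Hence $n=O(\log h)$, and the last term is $o(h^2)$. It follows that $n\le(2+o(1))\log h$, and then that
\[
n\le 1+2\log h+2\log n+o(1)\le 2\log h+2\log\log h+3+o(1).
\]

Conversely, let $m$ be the largest integer with $4N_m\le h$. Then $m=(1+o(1))\log h$ and $h<4N_{m+1}=(8+o(1))2^m/m$. Thus $m\ge\log h+\log\log h-3-o(1)$. Apply Lemma~\ref{lem:lower}, and add unused holes away from the sightlines until there are exactly $h$. We have proved the following.

\begin{theorem}\label{thm:holes}
Let $d(h)$ be the largest VC-dimension of a polygon with $h$ holes. As $h\to\infty$,
\[
-6-o(1)\ \le\ d(h)-2\log h-2\log\log h\ \le\ 3+o(1).
\]
\end{theorem}

\section{Conclusion and Future Work}

Two rules for signs show that small shadows in a simple polygon are linear in number. They also explain why the VC-dimension is six, and they determine it up to an additive constant when there are holes.

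These results are combinatorial. They do not address the question of fixed-parameter tractability raised in~\cite{KK}, and they do not improve approximation ratios for guarding. We have not determined $d(h)$ exactly for any $h\ge1$. We also expect that the dependence on $k$ in Theorem~\ref{thm:linear} can be improved, and we ask whether the number of shadows of size exactly $k$ is at most $(2k-1)n$ for $1\le k<n/2$.

\end{document}
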